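\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 \thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sharpP}{\#\mathrm{P}}

\title{Degrees of Schubert varieties: the permanent inside the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree of a Schubert variety in a Grassmannian is given by the hook length formula. For flag varieties, the classical answer is a sum over chains in the Bruhat order. We prove that computing the degree of a Schubert variety in a partial flag variety, in its Pl\"ucker embedding, is $\sharpP$-complete. We deduce the same for degrees of smooth Schubert varieties in complete flag varieties and for dimensions of Demazure modules, with the highest weight given in unary.
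\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Given a partition $\lambda=(\lambda_1,\dots,\lambda_n)\in\ZZ_{\geq0}^n$, let $V_\lambda$ be the irreducible representation of $GL_n(\CC)$ with highest weight $\lambda$. Let $v_\lambda$ be a highest weight vector for the group $B$ of upper triangular matrices. For $w\in S_n$, the \textbf{Schubert variety} and the \textbf{Demazure module} of the pair $(w,\lambda)$ are
\[
X_w(\lambda)=\overline{Bw[v_\lambda]}\subseteq\mathbb{P}(V_\lambda)
\qquad\text{and}\qquad
V_w(\lambda)=\operatorname{span}(Bwv_\lambda)\subseteq V_\lambda .
\]
We always take $w$ to be \textbf{$\lambda$-minimal}, meaning that $w(i)<w(i+1)$ whenever $\lambda_i=\lambda_{i+1}$. Then $X_w(\lambda)$ has dimension $\ell(w)$, the number of inversions of $w$. We call $\lambda$ a \textbf{Pl\"ucker weight} if $\lambda_n=0$ and $\lambda_i-\lambda_{i+1}\in\{0,1\}$ for all $i<n$. In that case $X_w(\lambda)$ is a Schubert variety of a partial flag variety in the Pl\"ucker embedding, and the pair $(w,\lambda)$ amounts to a single word of length $n$.

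The degree of $X_w(\lambda)$ can be computed quickly in several classical cases. In a Grassmannian it is a number of standard Young tableaux, by a theorem of Schubert. For the whole flag variety it is a product, by the Weyl dimension formula. Postnikov and Stanley \cite{PS} expressed it as a determinant when $w$ avoids the pattern $312$. For general $w$ there is Chevalley's formula, a weighted sum over saturated chains in the Bruhat order, which was studied by Stembridge \cite{Ste} and in \cite{PS}. It typically has exponentially many terms. To our knowledge, it was not known whether a formula that can be evaluated in polynomial time exists in general. We show that none does, unless the permanent can be computed in polynomial time.

\begin{theorem}
\label{thm:main}
Computing $\deg X_w(\lambda)$, given a Pl\"ucker weight $\lambda$ and a $\lambda$-minimal permutation $w$, is $\sharpP$-complete.
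\end{theorem}

All reductions in this paper are polynomial-time Turing reductions. In Theorem \ref{thm:main} the embedding is determined by the flag variety, so the difficulty comes from the variety alone. If the embedding is part of the input, then the difficulty persists for smooth varieties. It also rules out, under the same assumption, an efficient analogue of the Weyl dimension formula for Demazure modules.

\begin{theorem}
\label{thm:smooth}
Consider pairs $(w,\lambda)$ such that $\lambda$ is strictly decreasing and written in unary, and $X_w(\lambda)$ is smooth. On such pairs, both of the following problems are $\sharpP$-complete:
\begin{itemize}
\item[(i)] computing $\deg X_w(\lambda)$;
\item[(ii)] computing $\dim V_w(\lambda)$.
\end{itemize}
\end{theorem}

The closest earlier results that we know concern other quantities. Narayanan \cite{Nar} proved that Kostka numbers and Littlewood--Richardson coefficients are $\sharpP$-complete for binary input. Adve, Robichaux and Yong \cite{ARY} proved $\sharpP$-completeness for coefficients of Schubert polynomials, and Dittmer and Pak \cite{DP} proved it for sizes of intervals in the weak order. Hardness cannot come from large binary weights in our setting, because the degree is a polynomial in $\lambda$ and can be interpolated.

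Our reduction starts from Valiant's theorem on the permanent \cite{Val} and borrows three ideas. Recovering a count from its residues modulo many small primes goes back to Brightwell and Winkler \cite{BW}. Encoding a number partition problem in characters of the symmetric group is due to Hepler \cite{Hep} and to Ikenmeyer, Pak and Panova \cite{IPP}. Expanding reciprocals of content products into monotone words of transpositions is the method of Matsumoto and Novak \cite{MN} and of Goulden, Guay-Paquet and Novak \cite{GGN}. The new ingredients are a family of Schubert varieties whose degrees contain such an expansion, and a $p$-adic argument that isolates it.

Two cases are not covered by our results: the complete flag variety with the single weight $\rho=(n-1,\dots,1,0)$, and flag varieties with a bounded number of steps.

\medskip

\noindent\textbf{Roadmap of the paper.} In Section \ref{sec:degree} we review divided differences and compute the degrees of a family of Schubert varieties. In Section \ref{sec:primes} we work modulo primes to extract from these degrees the leading coefficient of a certain rational function. Section \ref{sec:partitions} shows that this coefficient counts $3$-partitions, and proves Theorem \ref{thm:main}. Finally, in Section \ref{sec:smooth} we prove Theorem \ref{thm:smooth} and record some consequences.

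\section{Degrees as divided differences}
\label{sec:degree}

In this section we give an explicit formula for the degree of a Schubert variety built from three overlapping permutations. We begin with the necessary background. Our notation for symmetric functions follows \cite{Mac}. In particular, $K_{\theta b}$ is the coefficient of $x^b$ in the Schur function $s_\theta$, and $c^\nu_{\kappa\mu}$ is a Littlewood--Richardson coefficient. The \textbf{content} of a cell $\square=(i,j)$ is $c(\square)=j-i$. For a vector $a$ of nonnegative integers we write $|a|=\sum a_i$ and $a!=\prod a_i!$.

\subsection{Background on divided differences}

The \textbf{divided difference} $\partial_i$ acts on power series in $X_1,\dots,X_n$ by $\partial_if=(f-s_if)/(X_i-X_{i+1})$. For a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, put $\partial_w=\partial_{i_1}\cdots\partial_{i_\ell}$. Thus $\partial_{vw}=\partial_v\partial_w$ whenever $\ell(vw)=\ell(v)+\ell(w)$. Define
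\[
D_w(\lambda)=\partial_w\bigl(e^{\lambda\cdot X}\bigr)\big|_{X=0}.
\]
This is a homogeneous polynomial in $\lambda$ of degree $\ell(w)$.

\begin{theorem}[{\cite{BGG,Dem,And}; see also \cite{PS}}]
\label{thm:classical}
Let $w$ be $\lambda$-minimal, and put $\ell=\ell(w)$. Then
\begin{equation}
\label{eq:chevalley}
\deg X_w(\lambda)=\ell!\,D_w(\lambda)=\sum\ \prod_{i=1}^{\ell}(\lambda_{a_i}-\lambda_{b_i}),
\end{equation}
where the sum is over saturated Bruhat chains $\mathrm{id}=v_0<\dots<v_\ell=w$, and $v_i=v_{i-1}(a_i\,b_i)$ with $a_i<b_i$. Moreover, for $k\in\ZZ_{\geq0}$ the number $\dim V_w(k\lambda)$ is a polynomial in $k$ of degree $\ell$, with leading coefficient $D_w(\lambda)$.
\end{theorem}

We need three standard computations; see \cite{MacS} for the facts behind them. Let $w_0$ be the longest element of $S_n$, let $\Delta(X)=\prod_{i<j}(X_i-X_j)$, and let $\delta_n=(n-1,\dots,1,0)$. Recall that
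\[
\partial_{w_0}f=\frac{1}{\Delta(X)}\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\sigma f,
\]
so that $\partial_{w_0}X^{\nu+\delta_n}=s_\nu(X)$.

First, we have $D_{w_0}(\lambda)=\Delta(\lambda)/\delta_n!$. Differentiating in $\lambda$ gives
\begin{equation}
\label{eq:longest}
\partial_{w_0}\bigl(X^ae^{\lambda\cdot X}\bigr)\big|_{X=0}=\frac{1}{\delta_n!}\Bigl(\frac{\partial}{\partial\lambda}\Bigr)^{a}\Delta(\lambda).
\end{equation}

Second, let $J$ be a decomposition of $[n]$ into intervals, called blocks. Let $w_J$ reverse each block, and put $w^J=w_0w_J$. In one-line notation, $w^J$ increases inside each block, and earlier blocks receive larger values. Let $\delta_J$ be the concatenation of the staircases of the blocks. Since $\partial_{w_0}=\partial_{w^J}\partial_{w_J}$, we have
\begin{equation}
\label{eq:parabolic}
\partial_{w^J}f=\partial_{w_0}\bigl(X^{\delta_J}f\bigr)\qquad\text{if $f$ is symmetric in each block.}
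\end{equation}

Third, let $\mu$ be a partition with at most $r$ parts. The \textbf{Grassmannian permutation} $w_\mu\in S_{r+\mu_1}$ has $w_\mu(i)=\mu_{r+1-i}+i$ for $i\leq r$, and its remaining values increase. For every partition $\nu$ with at most $r$ parts,
\begin{equation}
\label{eq:grassmannian}
\partial_{w_\mu}s_\nu(X_1,\dots,X_r)\big|_{X=0}=
\begin{cases}1&\text{if }\nu=\mu,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{A family of Schubert varieties}

Fix $r\geq1$ and put $\gamma=(r,r-1,\dots,1)$. Call a sequence $\beta=(\beta_1\geq\dots\geq\beta_R)$ \textbf{admissible} if its set of values is $\{r+1,\dots,r+d\}$ for some $d\geq1$. The multiplicities of these values are arbitrary positive integers.

\begin{definition}
\label{def:family}
Let $\beta$ be admissible of length $R$, and let $\mu$ be a partition with at most $r$ parts. Put $n=R+2r+\mu_1$, and name the variables $X_1,\dots,X_n$, in order,
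\[
z_1,\dots,z_R,\qquad x_1,\dots,x_r,\qquad y_1,\dots,y_{r+\mu_1}.
\]
Let $\lambda(\beta,\mu)=(\beta,\gamma,0,\dots,0)\in\ZZ^n$. Let $w(\beta,\mu)=w_1w_2w_3$, where:
\begin{itemize}
\item $w_1$ is the permutation $w^J$ of the positions of $(z,x)$, whose blocks are the runs of equal entries of $\beta$ together with the block of all $x$-variables;
\item $w_2$ is the permutation $w_\mu$ of the positions of the $y$-variables;
\item $w_3$ is the permutation $w^J$ of the positions of $(x_1,\dots,x_r,y_1,\dots,y_r)$, whose blocks are the singletons $\{x_i\}$ together with $\{y_1,\dots,y_r\}$.
\end{itemize}
\end{definition}

The weight $\lambda(\beta,\mu)$ is a Pl\"ucker weight. The permutations $w_1$ and $w_2$ move disjoint sets, and $w_1w_2$ increases on the positions $R+1,\dots,R+2r$. Hence the lengths of $w_1$, $w_2$ and $w_3$ add. In one-line notation, $w(\beta,\mu)$ consists of four segments:
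\begin{itemize}
\item[(S1)] the values $r+1,\dots,r+R$, increasing inside each run of $\beta$ and larger on earlier runs;
\item[(S2)] the values $R+r+w_\mu(i)$ for $i=r,r-1,\dots,1$, which decrease;
\item[(S3)] the values $1,\dots,r$ in increasing order;
\item[(S4)] the remaining values, all greater than $R+r$, in increasing order.
\end{itemize}
In particular, $w(\beta,\mu)$ is $\lambda(\beta,\mu)$-minimal.

For $l\in\ZZ_{\geq0}^r$ put
\[
A(l)=\frac{\det\bigl(\gamma_i^{\,l_j}\bigr)_{i,j=1}^r}{l!}.
\]
This is an antisymmetric function of $l$. If $g_1,\dots,g_d$ are the multiplicities of the values of $\beta$, put
\[
C_0=\frac{\delta_{g_1}!\cdots\delta_{g_d}!}{\delta_{R+r}!}\prod_{\substack{i<j\\ \beta_i\neq\beta_j}}(\beta_i-\beta_j)
\qquad\text{and}\qquad
C=(-1)^{rR}\,C_0\prod_{j=1}^r(R+j-1)!.
\]
Both are nonzero rational numbers that can be computed in time polynomial in $R+r$.

\begin{proposition}
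\label{prop:formula}
Let $w=w(\beta,\mu)$ and $\lambda=\lambda(\beta,\mu)$, and put $L_j=\mu_j+2r-j+R$ for $j\in[r]$. Then
\begin{equation}
\label{eq:formula}
D_w(\lambda)=C\sum_{b\in\{0,\dots,R\}^r}A(L-b)\sum_{\theta\subseteq(R^r)}K_{\theta b}\,\frac{(-1)^{|\theta|}s_{\theta'}(\beta)}{\prod_{\square\in\theta}(R-c(\square))}.
\end{equation}
\end{proposition}

\begin{proof}
We have $D_w(\lambda)=\partial_{w_1}\partial_{w_2}\bigl(e^{\beta\cdot z}\,\partial_{w_3}e^{\gamma\cdot x}\bigr)\big|_{X=0}$. We apply the three operators in turn. Throughout the proof, $\nu$ and $\kappa$ range over partitions with at most $r$ parts. We write $y=(y_1,\dots,y_r)$ and $\vartheta=(2r-1,\dots,r)$.

By \eqref{eq:parabolic}, the series $\partial_{w_3}e^{\gamma\cdot x}$ is obtained by applying the longest divided difference in $(x,y)$ to $\sum_a\gamma^ax^ay^{\delta_r}/a!$. A term survives only if the entries of $a$ are distinct and at least $r$, that is, if $a$ is a permutation of some $\nu+\vartheta$. Collecting these terms gives
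\[
\partial_{w_3}e^{\gamma\cdot x}=\sum_\nu A(\nu+\vartheta)\,s_\nu(x,y).
\]

By \eqref{eq:grassmannian}, applying $\partial_{w_2}$ and setting the $y$-variables to zero extracts the coefficient of $s_\mu(y)$. Therefore
\[
D_w(\lambda)=\sum_\kappa\varphi(\kappa)\sum_\nu c^\nu_{\kappa\mu}A(\nu+\vartheta),
\qquad\text{where}\quad
\varphi(\kappa)=\partial_{w_1}\bigl(e^{\beta\cdot z}s_\kappa(x)\bigr)\big|_{X=0}.
\]
Write $\mathsf a_l=\det(x_i^{l_j})$. The product $\mathsf a_{\mu+\vartheta}\,s_\kappa(x)$ equals both $\sum_\nu c^\nu_{\kappa\mu}\mathsf a_{\nu+\vartheta}$ and $\sum_aK_{\kappa a}\mathsf a_{\mu+\vartheta+a}$. Since $A$ is antisymmetric, $\mathsf a_l\mapsto A(l)$ defines a linear map. It follows that
\begin{equation}
\label{eq:middle}
D_w(\lambda)=\sum_\kappa\varphi(\kappa)\sum_{a\in\ZZ_{\geq0}^r}K_{\kappa a}\,A(\mu+\vartheta+a).
\end{equation}

It remains to compute $\varphi(\kappa)$. Let $\varepsilon\in\ZZ^R$ be the concatenation of the staircases of the runs of $\beta$. By \eqref{eq:parabolic}, we must apply the longest divided difference in $(z,x)$ to $e^{\beta\cdot z}z^\varepsilon x^{\delta_r}s_\kappa(x)$. We may replace $x^{\delta_r}s_\kappa(x)$ by $x^{\kappa+\delta_r}$, because the two have the same antisymmetrization in $x$. Then \eqref{eq:longest} gives
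\[
\varphi(\kappa)=\frac{1}{\delta_{R+r}!}\Bigl(\frac{\partial}{\partial\zeta}\Bigr)^{\varepsilon}\Bigl(\frac{\partial}{\partial\eta}\Bigr)^{\kappa+\delta_r}
\Bigl[\Delta(\zeta)\Delta(\eta)\prod_{i=1}^R\prod_{j=1}^r(\zeta_i-\eta_j)\Bigr]_{\zeta=\beta,\ \eta=0}.
\]
Consider the product of those factors $\zeta_i-\zeta_j$ of $\Delta(\zeta)$ for which $\beta_i=\beta_j$. It is homogeneous of degree $|\varepsilon|$ in $\zeta-\beta$. All the $\zeta$-derivatives must therefore fall on it, and they produce $\varepsilon!$. Hence
\[
\varphi(\kappa)=C_0\,(\kappa+\delta_r)!\;[\eta^{\kappa+\delta_r}]\Bigl(\Delta(\eta)\prod_{i,j}(\beta_i-\eta_j)\Bigr).
\]

By the dual Cauchy identity \cite[I.4, Example 5]{Mac}, the last coefficient vanishes unless $\kappa\subseteq(R^r)$. In that case it equals $(-1)^{|\kappa|}s_{\theta'}(\beta)$, where $\theta_j=R-\kappa_{r+1-j}$. We also have
\[
(\kappa+\delta_r)!=\prod_{j=1}^r(R+j-1-\theta_j)!=\frac{\prod_{j=1}^r(R+j-1)!}{\prod_{\square\in\theta}(R-c(\square))}.
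\]
Finally, $s_\kappa(x)=(x_1\cdots x_r)^Rs_\theta(x_1^{-1},\dots,x_r^{-1})$. Thus $K_{\kappa a}=K_{\theta b}$ for $b_j=R-a_j$, and this number vanishes unless $0\leq b_j\leq R$ for all $j$. Substituting into \eqref{eq:middle} proves \eqref{eq:formula}.
\end{proof}

\begin{example}
Take $r=R=1$, $\beta=(2)$ and $\mu=(1)$. Then $w=2413$ and $\lambda=(2,1,0,0)$, while $C=-1$ and $L_1=3$. Formula \eqref{eq:formula} gives $D_w(\lambda)=-(\frac16-\frac22)=\frac56$, so $X_w(\lambda)$ is a threefold of degree $5$.
\end{example}

\section{Degrees modulo primes}
\label{sec:primes}

In this section we assume access to an oracle for the problem of Theorem \ref{thm:main}, and we use it to compute a much smaller sum than \eqref{eq:formula}. We first choose $\mu$ so that only some vectors $b$ survive modulo a prime. We then choose $\beta$ so that its power sums take prescribed values modulo another prime.

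Fix $m\in\ZZ_{>0}^r$ and put $N=|m|$. For a sequence $\xi=(\xi_1,\xi_2,\dots)$, let $s_\theta[\xi]$ be the value of $s_\theta$ when each power sum $p_j$ is replaced by $\xi_j$. Define
\begin{align*}
F_b(u;\xi)&=\sum_{\theta\vdash|b|}\frac{K_{\theta b}\,s_\theta[\xi]}{\prod_{\square\in\theta}(u-c(\square))},\\
\Phi_m(u;\xi)&=\sum_{0\leq b\leq m}\frac{\det\bigl(\gamma_i^{\,\gamma_j+m_j-b_j}\bigr)_{i,j=1}^r}{(m-b)!}\,F_b(u;\xi),
\end{align*}
where vectors are compared entrywise. Put $\xi_j(\beta)=-\sum_i\beta_i^j$, so that $s_\theta[\xi(\beta)]=(-1)^{|\theta|}s_{\theta'}(\beta)$. If $|b|\leq R$, then every $\theta$ with $K_{\theta b}\neq0$ fits in $(R^r)$. For such $b$, the inner sum in \eqref{eq:formula} is $F_b(R;\xi(\beta))$.

\subsection{Choosing the partition}

\begin{lemma}
\label{lem:first}
Given $m$ and an admissible sequence $\beta$ of length $R\geq N$, one can compute the rational number $\Phi_m(R;\xi(\beta))$ with the oracle in time polynomial in $R$.
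\end{lemma}

\begin{proof}
Let $p>R+r$ be prime, and put
\[
\mu_j=p\gamma_j+m_j-(2r-j)-R\qquad\text{for }j\in[r].
\]
Then $\mu_r=p+m_r-r-R>0$ and $\mu_j-\mu_{j+1}=p-1+m_j-m_{j+1}\geq0$, so $\mu$ is a partition. In Proposition \ref{prop:formula} we now have $L_j=p\gamma_j+m_j$.

Call a rational number $p$-integral if its denominator is prime to $p$. The inner sums in \eqref{eq:formula} are $p$-integral, because $1\leq R-c(\square)<R+r$ for every cell of $(R^r)$. For $0\leq e,s<p$, Wilson's theorem gives
\begin{equation}
\label{eq:wilson}
\frac{(pe+s)!}{p^e}\equiv(-1)^e\,e!\,s!\pmod p .
\end{equation}
For $0\leq b_j\leq R$ we have $|m_j-b_j|<p$. Hence $(L_j-b_j)!$ has $p$-adic valuation $\gamma_j$ if $b_j\leq m_j$, and $\gamma_j-1$ otherwise. Thus $p^{|\gamma|}A(L-b)$ is $p$-integral, and it vanishes modulo $p$ unless $b\leq m$. For $b\leq m$, congruence \eqref{eq:wilson} and Fermat's little theorem give
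\[
(-p)^{|\gamma|}\,\gamma!\,A(L-b)\equiv\frac{\det\bigl(\gamma_i^{\,\gamma_j+m_j-b_j}\bigr)}{(m-b)!}\pmod p .
\]
These vectors $b$ satisfy $|b|\leq N\leq R$. We conclude that
\[
\Phi_m(R;\xi(\beta))\equiv\frac{(-p)^{|\gamma|}\,\gamma!}{C}\,D_{w(\beta,\mu)}\bigl(\lambda(\beta,\mu)\bigr)\pmod p .
\]
By \eqref{eq:chevalley}, the right side is obtained from one oracle call, with $n=O(pr)$.

Next we bound the size of $\Phi=\Phi_m(R;\xi(\beta))$. The product of the numbers $R-c(\square)$ along one row of $\theta$ divides $(R+r)!$. Therefore $m!\,((R+r)!)^r\,\Phi$ is an integer. We also have
\[
|F_b(R;\xi(\beta))|\leq\sum_\theta K_{\theta b}\,s_{\theta'}(\beta)=e_{b_1}(\beta)\cdots e_{b_r}(\beta)\leq(R\beta_1)^N ,
\]
so $|\Phi|\leq2^N\,r!\,r^{|\gamma|+N}(R\beta_1)^N$. Since $r\leq N\leq R$ and $\beta_1\leq r+R$, our integer has a number of digits polynomial in $R$. The Chinese remainder theorem recovers it from polynomially many primes above $R+r$. By Chebyshev's estimate, these primes can be taken of polynomial size.
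\end{proof}

\subsection{Choosing the multiplicities}

Suppose now that $N=kM$ for positive integers $k$ and $M$. Let $\chi^\theta(M^k)$ be the value of the irreducible character $\chi^\theta$ of $S_N$ on a permutation with $k$ cycles of length $M$. Define
\[
H(u)=\frac{1}{M^kk!}\sum_{\theta\vdash N}\frac{K_{\theta m}\,\chi^\theta(M^k)}{\prod_{\square\in\theta}(u-c(\square))}
\qquad\text{and}\qquad
W(u)=\prod_{|c|<N}(u-c)^N .
\]
Then $W(u)H(u)$ is a polynomial of degree less than $2N^2$, with coefficients in $\frac1{N!}\ZZ$.

\begin{lemma}
\label{lem:second}
Given $m$, $M$ and a prime $q>2N^2+2N$, one can compute the polynomial $W(u)H(u)$ modulo $q$ with the oracle in time polynomial in $q$.
\end{lemma}

\begin{proof}
It suffices to find $H(u)$ modulo $q$ for each integer $u$ with $N\leq u\leq N+2N^2$. For such $u$, none of the numbers $u-c$ with $|c|<N$ is divisible by $q$.

For $t\in\{0,\dots,k\}$, let $\xi^t$ be the sequence whose $M$th entry is $t$ and whose other entries vanish. Consider the linear system
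\[
\sum_{i=1}^{N+1}g_i\equiv u,
\qquad
-\sum_{i=1}^{N+1}g_i\,(r+i)^j\equiv\xi^t_j\quad(1\leq j\leq N)
\pmod q .
\]
Up to signs, its matrix is a Vandermonde matrix with distinct nodes modulo $q$. We can therefore find a solution with all $g_i\in\{1,\dots,q\}$. Let $\beta$ be the admissible sequence containing $r+i$ exactly $g_i$ times. Its length satisfies $N<R\leq(N+1)q$, so Lemma \ref{lem:first} computes $\Phi_m(R;\xi(\beta))$ in time polynomial in $q$.

The function $\Phi_m(u;\xi)$ is a polynomial in $\xi_1,\dots,\xi_N$ and the quantities $(u-c)^{-1}$ with $|c|<N$. Its coefficients have denominators prime to $q$. Hence
\[
\Phi_m(R;\xi(\beta))\equiv\Phi_m(u;\xi^t)\pmod q .
\]

Now $F_b(u;\xi^t)$ vanishes unless $M$ divides $|b|$, and in that case it is a multiple of $t^{|b|/M}$. So $\Phi_m(u;\xi^t)$ is a polynomial in $t$ of degree at most $k$, and only $b=m$ contributes to the coefficient of $t^k$. By the Frobenius character formula, this coefficient is
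\[
\det\bigl(\gamma_i^{\,\gamma_j}\bigr)\,H(u)=1!\,2!\cdots r!\;H(u).
\]
We obtain it modulo $q$ by interpolation in $t$. The factor $1!\,2!\cdots r!$ is invertible modulo $q$, so this determines $H(u)$ modulo $q$.
\end{proof}

\section{Counting 3-partitions}
\label{sec:partitions}

In this section we identify the leading term of $H(u)$ at infinity and complete the proof of Theorem \ref{thm:main}.

\begin{definition}
A \textbf{$3$-partition instance} consists of positive integers $m_1,\dots,m_{3k}$ and $M$ such that $\sum m_i=kM$ and $M/4<m_i<M/2$ for all $i$. We denote by $\Pi(m,M)$ the number of set partitions of $[3k]$ into blocks $I$ with $\sum_{i\in I}m_i=M$. Each such block has exactly three elements.
\end{definition}

\subsection{From perfect matchings to 3-partitions}

The next lemma is a counting version of the digit encoding of Garey and Johnson \cite{GJ}. We include the proof in order to keep track of multiplicities.

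\begin{lemma}
\label{lem:matching}
Let $G$ be a bipartite graph with $h$ vertices on each side, $k$ edges, and no isolated vertices. One can construct in polynomial time a $3$-partition instance with $3k$ numbers and $M=O(h^3)$ such that
\[
\Pi(m,M)=\#\{\text{perfect matchings of }G\}\cdot\prod_{v\in V(G)}(\deg v-1)! .
\]
\end{lemma}

\begin{proof}
Label the vertices on each side by $1,\dots,h$, and put $Q=4h$. Create one item for each edge. For each vertex $v$, create $\deg v$ items, of which one has flag $f=1$ and the others have flag $f=0$. Assign codes to these $3k$ items as follows:
\begin{align*}
-4Q^3-bQ^2-aQ&\quad\text{for the edge joining the left vertex $a$ to the right vertex $b$},\\
Q^3+aQ+f&\quad\text{for an item of the left vertex $a$ with flag $f$},\\
3Q^3+bQ^2-f&\quad\text{for an item of the right vertex $b$ with flag $f$}.
\end{align*}
The codes sum to zero and have absolute value at most $5Q^3$. Let $m_i$ be $21Q^3$ plus the code of the $i$th item, and let $M=63Q^3$. This is a $3$-partition instance.

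Three items form a block exactly when their codes sum to zero. In a sum of three codes, the coefficients of $1$, $Q$ and $Q^2$ have absolute value less than $Q$. The sum is therefore zero only if all four coefficients vanish. The only three numbers from $\{-4,1,3\}$ with sum zero are $-4$, $1$ and $3$. So a block consists of an edge together with one item of each of its endpoints, and these two items have equal flags.

In a $3$-partition, the edges grouped with items of flag $1$ form a perfect matching. Conversely, fix a perfect matching. At each vertex $v$, the items of flag $0$ can be assigned to the remaining edges at $v$ in $(\deg v-1)!$ ways, independently of the other vertices.
\end{proof}

\subsection{From 3-partitions to characters}

The \textbf{Jucys--Murphy elements} of the group algebra of $S_N$ are $J_b=\sum_{a<b}(a\,b)$ for $b\in[N]$. They commute with one another.

\begin{theorem}[Jucys \cite{Juc}]
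\label{thm:jucys}
If $f$ is a symmetric polynomial in $N$ variables, then $f(J_1,\dots,J_N)$ acts on the irreducible representation of shape $\theta$ by the scalar $f(c(\square):\square\in\theta)$.
\end{theorem}

A word of transpositions $(a_1\,b_1),\dots,(a_j\,b_j)$ with $a_i<b_i$ is \textbf{monotone} if $b_1\leq\dots\leq b_j$. The complete homogeneous symmetric polynomial $h_j(J_1,\dots,J_N)$ is the sum of the products of all monotone words of length $j$.

\begin{lemma}
\label{lem:leading}
Let $(m,M)$ be a $3$-partition instance, and put $r=3k$ and $N=kM$. Then
\[
H(u)=(M+1)^k\,\Pi(m,M)\,u^{-N-2k}+O\bigl(u^{-N-2k-1}\bigr)\qquad\text{as }u\to\infty .
\]
\end{lemma}

\begin{proof}
Let $S_m=S_{m_1}\times\dots\times S_{m_r}\subseteq S_N$ be the Young subgroup. By Young's rule,
\[
K_{\theta m}=\frac{1}{m!}\sum_{\alpha\in S_m}\chi^\theta(\alpha).
\]
We also have $\prod_{\square\in\theta}(u-c(\square))^{-1}=\sum_{j\geq0}u^{-N-j}\,h_j(c(\square):\square\in\theta)$. By Theorem \ref{thm:jucys}, the coefficient of $u^{-N-j}$ in $H(u)$ is therefore
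\[
H_j=\frac1{m!}\sum_{\alpha\in S_m}\ \sum_{\tau_1,\dots,\tau_j}\ \frac{1}{M^kk!}\sum_{\theta\vdash N}\chi^\theta(\tau_1\cdots\tau_j\alpha)\,\chi^\theta(M^k),
\]
where $\tau_1,\dots,\tau_j$ runs over monotone words. By orthogonality of characters, $m!\,H_j$ is the number of choices of $\alpha$ and of the word for which $\tau_1\cdots\tau_j\alpha$ has $k$ cycles of length $M$.

Each $\alpha\in S_m$ has at least $3k$ cycles. Multiplying by a transposition either joins two cycles or splits one. Hence $H_j=0$ for $j<2k$. For $j=2k$, the permutation $\alpha$ must be a single cycle on each of the $3k$ orbits of $S_m$, and every transposition must join two cycles. There are $\prod_i(m_i-1)!$ such permutations $\alpha$.

Fix one of them. The cycles of $\tau_1\cdots\tau_{2k}\alpha$ are unions of cycles of $\alpha$, so they determine a $3$-partition. Each of its blocks contains exactly two of the transpositions. Monotone words with disjoint supports have exactly one monotone interleaving. We may therefore count the words for each block separately.

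Suppose that the cycles in a block have lengths $a,b,c$, where $a+b+c=M$. There are two ways for a pair of transpositions to join them.
\begin{itemize}
\item Their product is a $3$-cycle with one point in each cycle. There are $2abc$ such $3$-cycles, and each has two monotone factorizations of length two.
\item They are disjoint, and one of the three cycles contains a point of each. There are $abc\,(a-1+b-1+c-1)=abc\,(M-3)$ such pairs, and each has one monotone ordering.
\end{itemize}
The block thus contributes $abc\,(M+1)$ words. Each $3$-partition arises from $(M+1)^k\prod_im_i$ words, and so
\[
H_{2k}=\frac{\prod_i(m_i-1)!\,\prod_im_i}{m!}\,(M+1)^k\,\Pi(m,M)=(M+1)^k\,\Pi(m,M).\qedhere
\]
\end{proof}

We can now prove our main result.

\begin{namedtheorem}[\ref{thm:main}]
Computing $\deg X_w(\lambda)$, given a Pl\"ucker weight $\lambda$ and a $\lambda$-minimal permutation $w$, is $\sharpP$-complete.
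\end{namedtheorem}

\begin{proof}
By \eqref{eq:chevalley}, the degree counts saturated chains together with a choice of an integer in $[1,\lambda_{a_i}-\lambda_{b_i}]$ for each step. These objects can be verified in polynomial time. So the problem lies in $\sharpP$, for arbitrary $\lambda$.

Counting perfect matchings of a bipartite graph $G$ is $\sharpP$-hard \cite{Val}, and we may assume that $G$ has no isolated vertices. Let $(m,M)$ be the instance given by Lemma \ref{lem:matching}. Then $N=kM$ is polynomial in the size of $G$.

The polynomial $W$ is monic. By Lemma \ref{lem:leading}, the coefficient of $u^{\deg W-N-2k}$ in $W(u)H(u)$ is $(M+1)^k\,\Pi(m,M)$. This is an integer between $0$ and $(M+1)^k(3k)!$. Lemma \ref{lem:second} computes it modulo any prime $q>2N^2+2N$ in time polynomial in $q$. Polynomially many primes of polynomial size determine it. Dividing by $(M+1)^k\prod_v(\deg v-1)!$ gives the number of perfect matchings of $G$.
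\end{proof}

\section{Smooth Schubert varieties and Demazure modules}
\label{sec:smooth}

In this section we move the varieties of Definition \ref{def:family} to the complete flag variety. We use the following criterion.

\begin{theorem}[Lakshmibai--Sandhya \cite{LSa}]
\label{thm:patterns}
Let $\lambda$ be strictly decreasing. Then $X_w(\lambda)$ is smooth if and only if $w$ avoids the patterns $3412$ and $4231$.
\end{theorem}

Let $w=w(\beta,\mu)$ and $\lambda=\lambda(\beta,\mu)$. Let $J$ be the decomposition of $[n]$ whose blocks are the runs of $\beta$, the positions of segment (S3), and singletons. Put $\widetilde w=ww_J$. Since $w$ increases on each block of $J$, we have $\ell(\widetilde w)=\ell(w)+\ell(w_J)$.

\begin{lemma}
\label{lem:lift}
The permutation $\widetilde w$ avoids $3412$ and $4231$. Moreover, $D_w(\lambda)$ is the coefficient of $s^{\ell(w_J)}$ in the polynomial $D_{\widetilde w}(\lambda+s\rho)$.
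\end{lemma}

\begin{proof}
In $\widetilde w$ the segments (S1), (S2) and (S3) decrease, and (S4) increases. The values in (S3) are the smallest, followed by those in (S1). So an increasing pair of entries either ends in (S4), or begins in (S1) and ends in (S2). No entry of (S4) is followed by a smaller entry.

Suppose that the entries $a,b,c,d$ form the pattern $3412$. Then $b$ is not in (S4), so $a$ is in (S1) and $b$ is in (S2). The increasing pair $c,d$ must then end in (S4), which contradicts $d<a$. Suppose instead that they form the pattern $4231$. Then $c$ is not in (S4), so $b$ is in (S1) and $c$ is in (S2). Thus $a$ is in (S1), which contradicts $a>c$.

For the second claim, note that $e^{\lambda\cdot X}$ is symmetric in each block of $J$. Therefore
\[
D_{\widetilde w}(\lambda+s\rho)=\partial_w\bigl(e^{\lambda\cdot X}\,\partial_{w_J}e^{s\rho\cdot X}\bigr)\big|_{X=0}.
\]
The entries of $\rho$ are consecutive integers on each block. Applying \eqref{eq:longest} with $a=0$ in each block gives $\partial_{w_J}e^{s\rho\cdot X}=s^{\ell(w_J)}(1+O(s))$, and the claim follows.
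\end{proof}

\begin{namedtheorem}[\ref{thm:smooth}]
Consider pairs $(w,\lambda)$ such that $\lambda$ is strictly decreasing and written in unary, and $X_w(\lambda)$ is smooth. On such pairs, both of the following problems are $\sharpP$-complete:
\begin{itemize}
\item[(i)] computing $\deg X_w(\lambda)$;
\item[(ii)] computing $\dim V_w(\lambda)$.
\end{itemize}
\end{namedtheorem}

\begin{proof}
We have already seen that (i) lies in $\sharpP$. The reduction in Theorem \ref{thm:main} only asks for degrees of the pairs $(w,\lambda)$ of Definition \ref{def:family}. For such a pair and a positive integer $s$, the weight $\lambda+s\rho$ is strictly decreasing. The variety $X_{\widetilde w}(\lambda+s\rho)$ is smooth by Theorem \ref{thm:patterns} and Lemma \ref{lem:lift}. Its degrees for $s=1,\dots,\ell(\widetilde w)+1$ determine the polynomial $D_{\widetilde w}(\lambda+s\rho)$, and hence $D_w(\lambda)$. This proves (i).

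For any input $(w,\lambda)$ of (i), Theorem \ref{thm:classical} shows that the numbers $\dim V_w(k\lambda)$ for $k=1,\dots,\ell(w)+1$ determine $\deg X_w(\lambda)$ by interpolation. So (ii) is $\sharpP$-hard. By a theorem of Lascoux and Sch\"utzenberger \cite{LS}, $\dim V_w(\lambda)$ is the number of semistandard tableaux of shape $\lambda$ whose right key is entrywise at most the key tableau of weight $w\lambda$. Right keys are computable in polynomial time by jeu de taquin. Since $\lambda$ is written in unary, (ii) lies in $\sharpP$.
\end{proof}

\begin{remark}
Kiritchenko, Smirnov and Timorin \cite{KST} showed that, for strictly decreasing $\lambda$, the number $D_w(\lambda)$ is the total volume of the reduced Kogan faces of the Gelfand--Tsetlin polytope that correspond to $X_w(\lambda)$. By Theorem \ref{thm:smooth}, computing the volume of this union of faces is $\sharpP$-hard, although the volume of the whole polytope is a product.
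\end{remark}

\begin{remark}
Chevalley's formula \eqref{eq:chevalley} holds for every semisimple group, with $\lambda_a-\lambda_b$ replaced by the pairing of $\lambda$ with a coroot \cite{PS}. If $w$ lies in a standard parabolic subgroup of type $A$ of the Weyl group, then only roots of that subgroup occur in the formula. Computing degrees of Schubert varieties is therefore also $\sharpP$-hard in types $B$, $C$ and $D$.
\end{remark}

\end{document}
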